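# Uniform boundedness for chemotaxis with signal consumption in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniform-in-time bounds and global existence for chemotaxis with signal consumption, in every dimension and for arbitrary bounded data. The domain is $\mathbb R^N$, with no integrability assumption, or a smooth bounded domain. For porous medium diffusion with any $m>1$, no logistic damping is needed. For linear diffusion, arbitrarily weak logistic damping suffices. Both results allow any bounded matrix-valued sensitivity. Linear diffusion without damping is covered when the sensitivity is a positive constant. For bounded variable sensitivities and $N\ge4$, the a priori bound fails for every $m\in(0,1)$.

## 1. Introduction

Let $N\ge1$, and let $\Omega$ be $\mathbb R^N$ or a bounded connected smooth domain. We study

$$
u_t=\nabla\cdot\big(D(u)\nabla u-uS\nabla v\big)+f(u),\qquad v_t=\Delta v-uv, \tag{1.1}
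$$

with no-flux boundary conditions, where

$$
D(u)=m(u+\varepsilon)^{m-1},\quad 0\le\varepsilon\le1,\qquad f(u)=au-bu^2 .
$$

Throughout, either $b>0$ and $a\in\mathbb R$, or $a=b=0$. The sensitivity $S=S(x,t,u,v)$ is a matrix of norm at most $\chi$, measurable in $(x,t)$ and continuous in $(u,v)$. This includes scalar constants of either sign. The data satisfy $0\le u_0\in L^\infty(\Omega)$ and $0\le v_0\in W^{1,\infty}(\Omega)$.

A *weak solution* is a nonnegative pair such that $u,v,\nabla v$ are bounded on finite time intervals, $D(u)\nabla u:=\nabla(u+\varepsilon)^m$ is square integrable on bounded sets, and the usual integral identities hold. Test functions need not vanish on $\partial\Omega$ or at $t=0$. A weak solution on $[0,T]$ is *regular* if $D(0)>0$ and $u,v$ are continuous on $\overline\Omega\times[0,T]$.

### Previous results

The strongest results I know are the following.

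- **$m>1$, with damping.** Hassan, Shen and Zhang [5] obtain global bounded weak solutions on $\mathbb R^N$ for constant scalar $S$ and bounded data. Their proof uses $b>0$.
- **$m>1$, without damping.** On bounded domains, the full range $m>1$ is known for $N=2$ (Cao–Ishida [2]) and $N=3$ (Jin [7], Winkler [15]); see also the account in [16]. For $N\ge4$, the best range is $m>\frac32-\frac1N$, for scalar sensitivity (Wang–Xiang [14]).
- **$m=1$, with damping.** For $N\ge3$, boundedness is known when $b$ is large or $\chi\|v_0\|_\infty$ is small (Lankeit–Wang [9], Hassan–Shen–Zhang [6]). Whether such conditions are necessary is left open in [5].
- **$m=1$, without damping, $S=I$.** Shi, Wang and Yang [12] recently proved global classical solvability on bounded domains in every dimension, with bounds on finite time intervals. In [11] they treat $\mathbb R^3$, with Stokes coupling, for data of finite mass.

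### New results

**Theorem 1.** *Assume one of the following:*

- **(A)** $m>1$;
- **(B)** $m=1$ *and* $b>0$;
- **(C)** $m=1$, $a=b=0$ *and* $S=\chi I$ *with* $\chi>0$.

*(i) Every regular solution on $[0,T]$ satisfies $u+v+|\nabla v|\le C_*$. The constant depends only on $\Omega,m,a,b,\chi$ and an upper bound for $\|u_0\|_\infty+\|v_0\|_{W^{1,\infty}}$. In particular, it is independent of $T$ and $\varepsilon$. In case (A), with $C=C(\Omega,m,a,b)$,*

$$
u\le\max\Big\{2\|u_0\|_\infty,\ C\Big(1+(\chi\|v_0\|_\infty)^{\frac2{m-1}}+(\chi\|\nabla v_0\|_\infty)^{\frac2m}\Big)\Big\}. \tag{1.2}
$$

*(ii) For all data and all $\varepsilon\in[0,1]$ there is a global weak solution satisfying these bounds. If $S$ is a scalar constant and $D(0)>0$, it is classical for $t>0$. If also $m=1$, it is unique.*

Case (A) removes the logistic term from the existence and boundedness theorem of [5], allows matrix sensitivities, and closes the gap $1<m\le\frac32-\frac1N$ in all dimensions. Case (B) removes the size conditions of [6, 9]. Case (C) extends the global solvability of [12] to non-integrable data on $\mathbb R^N$, with a bound uniform in time and on bounded sets of data.

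For general sensitivities, the range $m\ge1$ is optimal.

**Theorem 2.** *Let $\Omega=\mathbb R^N$, $N\ge4$, $0<m<1$ and $\chi>0$, with $a,b,\varepsilon$ as above. There are $T<\infty$, a scalar function $S(x,t)$ with $|S|\le\chi$, and a smooth positive solution of (1.1) on $[0,T)$ such that $u(0,t)\to\infty$ as $t\uparrow T$. The functions $u,v,\nabla v$ are bounded on $\mathbb R^N\times[0,T']$ for each $T'<T$.*

I do not settle the case $m=1$, $b=0$ with general $S$, or the case $m<1$ with constant $S$.

### Methods and credit

Case (A) rests on a competition between two rates. Going into the region where $u$ exceeds half its supremum, the deficit $\sup u-u$ decays at most like a fixed power of the distance. Consumption makes the drift decay like a much higher power. So $u$ cannot approach a large supremum.

Cases (B) and (C) follow from a Liouville theorem by the rescaling method of Gidas and Spruck [4]. Its proof adapts three ideas of [11, 12]: the rescaled signal converges to a constant, the local entropy estimate survives normalization of the density, and iteration over scales then makes the scaled density small. The entropy structure goes back to [3].

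## 2. Linear tools

Balls are relative: $B_R(x)=\{y\in\overline\Omega:|y-x|\le R\}$ for $x\in\overline\Omega$. We write $\langle h\rangle_E$ for the average of $h$ over $E$, and set $q=1+2/N$. The estimates of this section are scale invariant, so they hold **with the same constants on every dilate of $\Omega$**. Nonlinear test functions are justified throughout by Steklov averaging.

The Neumann heat kernel satisfies, for all $t>0$,

$$
G(x,y,t)\le \frac{Ce^{-c|x-y|^2/t}}{|B_{\sqrt t}(x)|},\qquad |\nabla_xG|+|\nabla_yG|\le \frac{Ce^{-c|x-y|^2/t}}{t^{(N+1)/2}}. \tag{2.1}
$$

On bounded domains this is classical for $t\le1$ (see [12, Lemma 2.2]) and follows from the spectral gap for $t\ge1$.

Since $\int\nabla_xG\,dy=0$, we get $\|\nabla e^{t\Delta}\phi\|_\infty\le C\|\nabla\phi\|_\infty$. Put $L_0=\|v_0\|_\infty$ and $L_1=\|\nabla v_0\|_\infty$. If $0\le u\le M$, the maximum principle and Duhamel's formula from time $(t-1/M)_+$ give

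$$
0\le v\le L_0,\qquad |\nabla v|\le C\big(L_1+L_0\sqrt M\big). \tag{2.2}
$$

If $\phi\in H^1(\Omega)$ vanishes outside $B=B_R(x)$, the Gagliardo–Nirenberg inequality on $\Omega$ gives

$$
\langle|\phi|^{2q}\rangle_B\le C\big\langle R^2|\nabla\phi|^2+\phi^2\big\rangle_B\,\langle\phi^2\rangle_B^{2/N}. \tag{2.3}
$$

Here we use that $|B|$ is comparable to $R^N$ when $R\le\operatorname{diam}\Omega$, and that $B=\overline\Omega$ otherwise.

**Lemma 3 (weak Harnack inequality).** *Let $1\le A(x,t)\le\Lambda$ be measurable. Let $h\ge0$ be a bounded continuous weak supersolution of the no-flux problem*

$$h_t\ge\nabla\cdot(A\nabla h+F)-g$$

*on $\overline\Omega\times[s,t]$. If $|x-y|\le2R$ and $R^2\le t-s\le16R^2$, then*

$$
\langle h(\cdot,s)\rangle_{B_R(y)}\le C_H\big(h(x,t)+R\|F\|_\infty+R^2\|g\|_\infty\big),
$$

*where $C_H=C_H(\Omega,\Lambda)\ge1$.*

*Proof.* The interior inequality is classical, for measurable uniformly elliptic matrices and any fixed ratios of radii and times. It follows from the lower bound for the Dirichlet Green function [1] and the maximum principle with bounded right-hand sides [8, Ch. III]; see also [13]. This covers $\mathbb R^N$.

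Let $\Omega$ be bounded, with diameter $d_0$. For $R\le R_0(\Omega)$, flatten the boundary by a volume-preserving map and reflect evenly. This reduces the claim to the interior inequality.

For $R_0\le R\le d_0$, cover $B_R(y)$ by boundedly many small balls and select one carrying the largest integral. Apply the small-scale inequality along a chain of boundedly many balls leading from it to $x$.

For $R\ge d_0$, testing with $1$ gives

$$\langle h(\cdot,t-d_0^2)\rangle_\Omega\ge\langle h(\cdot,s)\rangle_\Omega-16R^2\|g\|_\infty .$$

Now apply the case $R=d_0$. ∎

## 3. The a priori bound in case (A)

Let $(u,v)$ be regular on $[0,T]$, and put

$$M=\sup u,\qquad d=D(M/2)\ge(M/2)^{m-1}.$$

We may assume that $M\ge\max\{1,2\|u_0\|_\infty\}$, and that $M\ge2a/b$ if $b>0$. On a dilate of $\Omega$, for $0\le t\le MT$, define

$$
w(x,t)=1-\frac1M\,u\Big(x\sqrt{d/M},\ \frac tM\Big).
$$

Then $0\le w\le1$, $\inf w=0$ and $w(\cdot,0)\ge\frac12$. Moreover,

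$$
w_t=\nabla\cdot\big(A(w)\nabla w+F\big)+g, \tag{3.1}
$$

where, with $\nabla v$ taken in the original variables,

$$
A(w)=\frac{D(M(1-w))}{d},\qquad F=\frac{(1-w)S\nabla v}{\sqrt{dM}},\qquad g=-\frac{f(u)}{M^2}.
$$

With $\Lambda=2^{m-1}+|a|+b$, we have $0<A\le\Lambda$ and $|g|\le\Lambda$. On $\{w\le\frac12\}$ we have $A\ge1$ and $g\ge0$. By (2.2),

$$
|F|\le\delta:=C\chi\Big(\frac{L_0}{\sqrt d}+\frac{L_1}{\sqrt{dM}}\Big). \tag{3.2}
$$

We will show that $\inf w>0$ if $d$ is large and $\delta$ is small, which is a contradiction. Unless indicated, constants in this section depend only on $\Omega$ and $\Lambda$.

**Lemma 4.** *There is $\nu\in(0,1)$ with the following property. If $\delta\le1$, $t\ge1$ and $w(x,t)>\frac12$, then $w>\frac14$ on at least a fraction $\nu$ of $B_1(x)\times(t-1,t)$.*

*Proof.* We use De Giorgi's iteration. Put

$$k_n=\tfrac12-2^{-n-2},\qquad r_n=\tfrac12+2^{-n-1},\qquad Q^n=B_{r_n}(x)\times(t-r_n^2,t),$$

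and $\alpha_n=|Q^n\cap\{w>k_n\}|/|Q^0|$. Define

$$
\Phi(w)=\int_0^wA,\qquad y_n=(\Phi(w)-\Phi(k_n))_+,\qquad \Psi_n=\int_0^w(\Phi(\sigma)-\Phi(k_n))_+\,d\sigma .
$$

Both $y_n$ and $\Psi_n$ are at most $\Lambda\mathbf 1_{\{w>k_n\}}$. Since $A\le\Lambda$, also $\Psi_n\ge y_n^2/(2\Lambda)$.

Let $\zeta_n$ be a standard cutoff equal to $1$ on $Q^{n+1}$ and supported in $Q^n$. Testing (3.1) with $y_n\zeta_n^2$ and using Young's inequality gives

$$
\sup_s\int(y_n\zeta_n)^2+\iint|\nabla(y_n\zeta_n)|^2\le C4^n\alpha_n|Q^0| .
$$

On $\{w>k_{n+1}\}$ we have $y_n\ge2^{-n-3}$, because $A\ge1$ on $[0,\frac12]$. Hence (2.3) yields $\alpha_{n+1}\le C16^{qn}\alpha_n^q$.

If $\alpha_0$ is below a sufficiently small $\nu$, then $\alpha_n\to0$. By continuity this gives $w(x,t)\le\frac12$. ∎

Fix this $\nu$ and put $\theta=\nu/(8C_H)$.

**Lemma 5.** *Let $0<\kappa\le\frac12$, and suppose $R|F|\le\theta\kappa$ on $\{w<\kappa\}$. Suppose $w(\cdot,s)\ge\kappa$ on at least a fraction $\nu$ of $B_R(y)$. Then $w(x,t)\ge\theta\kappa$ whenever $|x-y|\le2R$ and $R^2\le t-s\le16R^2$.*

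*Proof.* Let $\beta(\sigma)=1-(1-\sigma)_+^3$ and $h=\beta(w/\kappa)$. Then

$$
h_t=\nabla\cdot\Big(A\nabla h+\frac{\beta'F}{\kappa}\Big)+\frac{\beta'g}{\kappa}-\frac{\beta''}{\kappa^2}\big(A|\nabla w|^2+F\cdot\nabla w\big).
$$

We have $0\le\beta'\le3$ and $-6\le\beta''\le0$. Both derivatives vanish where $w\ge\kappa$, so $A$ may be replaced by $\max\{A,1\}$.

On $\{w<\kappa\}$ we have $g\ge0$ and $A|\nabla w|^2+F\cdot\nabla w\ge-|F|^2/4$. Lemma 3 and $h\le3w/\kappa$ therefore give

$$
\nu\le C_H\Big(\frac{3w(x,t)}{\kappa}+3\theta+\frac32\theta^2\Big).
$$

Thus $8\theta\le3w(x,t)/\kappa+5\theta$. ∎

For $z=(x,t)$, let $P_r(z)=B_r(x)\times[t-4r^2,\,t-r^2]$. The next lemma uses the consumption term.

**Lemma 6.** *For each $\mu\in(0,1)$ there are $d_\mu,C_\mu\ge1$ with the following property. If $d\ge d_\mu$, $t\ge4^{j+1}$, and $w\le\frac12$ on $P_{2^i}(z)$ for $0\le i\le j$, then $|F(z)|\le C_\mu\delta\mu^j$.*

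*Proof.* Let $\tilde v(y,s)=v(y/\sqrt M,s/M)$ and $\xi=\sqrt d\,x$. Then $\tilde v_s=\Delta\tilde v-\tilde u\tilde v$ with $0\le\tilde u\le1$. For $r=1,2,4,\dots,2^j$, the hypothesis says that

$$\tilde u\ge\tfrac12\quad\text{on }B_{r\sqrt d}(\xi)\times[t-4r^2,t-r^2].$$

Set

$$\rho_r(y)=e^{|y-\xi|/r},\qquad n(r)=\sup_y\frac{\tilde v(y,t-r^2)}{\rho_r(y)}.$$

By (2.1), $e^{\tau\Delta}\rho_r\le C\rho_r$ for $0\le\tau\le4r^2$. Hence $\tilde v\le Cn(2r)\rho_{2r}$ during $[t-4r^2,t-r^2]$. Outside $B_{r\sqrt d}(\xi)$ we have $\rho_{2r}\le e^{-\sqrt d/2}\rho_r$. So, during this interval,

$$
\tilde v_s\le\Delta\tilde v-\tfrac12\tilde v+Cn(2r)e^{-\sqrt d/2}\rho_r .
$$

Duhamel's formula for $\Delta-\frac12$ gives

$$
n(r)\le C\big(e^{-r^2}+e^{-\sqrt d/2}\big)\,n(2r).
$$

The factor is at most $\mu$ once $r$ and $d$ exceed constants depending on $\mu$. Since $n(2^{j+1})\le L_0$, iteration gives $n(1)\le C_\mu L_0\mu^j$.

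Finally, $\tilde v\le Cn(1)\rho_1$ during $[t-1,t]$. Duhamel's formula and (2.1) then give $|\nabla\tilde v(\xi,t)|\le Cn(1)$. The claim follows from $|F(z)|\le\chi d^{-1/2}|\nabla\tilde v(\xi,t)|$. ∎

**Proof of (1.2).** Take $\mu=\theta/2$, and suppose that

$$
d\ge d_\mu,\qquad C_\mu\delta\le\theta^2/4. \tag{3.3}
$$

Put $\kappa_j=\theta^{j+1}/4$. We prove the following by induction.

> $(H_j)$ If $z=(x,t)$ and $w(z)<\kappa_j$, then $t\ge4^{j+1}$ and $w\le\frac12$ on $P_{2^i}(z)$ for $0\le i\le j$.

*Base case.* By (3.2) and (3.3), Lemma 5 applies with $\kappa=\frac14$ and any $R\le1$. Let $w(z)<\kappa_0$, so that $t>0$.

If $t\le5$, apply Lemma 5 with $s=0$ and $R=\sqrt{t/5}$. It gives $w(z)\ge\kappa_0$, a contradiction. Hence $t>5$.

Suppose $w(x',t')>\frac12$ at a point of $P_1(z)$. By Lemma 4, there is $s\in(t'-1,t')$ such that $w(\cdot,s)>\frac14$ on at least a fraction $\nu$ of $B_1(x')$. Since $1\le t-s\le5$, Lemma 5 again gives $w(z)\ge\kappa_0$. This proves $(H_0)$.

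*Inductive step.* Assume $(H_j)$ and put $R=2^j$. By Lemma 6, on $\{w<\kappa_j\}$,

$$R|F|\le C_\mu\delta\,\theta^j\le\theta\kappa_j .$$

So Lemma 5 applies with this $R$ and $\kappa=\kappa_j$.

Let $w(z)<\kappa_{j+1}=\theta\kappa_j$. By $(H_j)$, $t\ge4R^2$. Lemma 5 with $s=0$ excludes $t\le16R^2$, so $t\ge4^{j+2}$.

Suppose $w(z')>\frac12$ for some $z'=(x',t')\in P_{2R}(z)$, and put $s=t'+R^2$. For every $y\in B_R(x')$ we have $z'\in P_R(y,s)$. Thus $(H_j)$ forces $w(y,s)\ge\kappa_j$. Since $|x-x'|\le2R$ and $3R^2\le t-s\le15R^2$, Lemma 5 gives $w(z)\ge\kappa_{j+1}$, a contradiction. Together with $(H_j)$, this proves $(H_{j+1})$.

*Conclusion.* Choose $j$ with $4^{j+1}>MT$. Then $(H_j)$ gives $w\ge\kappa_j$ everywhere, contradicting $\inf w=0$. Hence (3.3) fails. By (3.2) and $d\ge(M/2)^{m-1}$, this proves (1.2). The bounds on $v$ and $\nabla v$ follow from (2.2). ∎

## 4. A Liouville theorem

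**Proposition 7.** *Let $u,v\ge0$ be bounded and continuous on $\mathbb R^N\times(-\infty,0)$, with $\nabla v$ bounded. Suppose that, in distributions,*

$$
u_t=\Delta u-\nabla\cdot(uW)-bu^2,\qquad v_t=\Delta v-uv. \tag{4.1}
$$

*Assume either (B) $b>0$ and $|W|\le\chi|\nabla v|$, or (C) $b=0$ and $W=\chi\nabla v$ with $\chi>0$. Then $u\equiv0$ or $v\equiv0$.*

*Proof.* Suppose neither function vanishes identically. Changing $\chi$, we normalize $\sup v=1$. The strong maximum principle and forward uniqueness give $v>0$. In case (C) the solution is smooth, and likewise $u>0$.

Let $Q_r=B_r(0)\times(-r^2,0)$ and $p=1+1/N\le\min\{2,q\}$. The system is invariant under

$$
u_R=R^2u(Rx,R^2t),\qquad v_R=v(Rx,R^2t),\qquad W_R=RW(Rx,R^2t).
$$

Define

$$
E(R)=\iint_{Q_1}u_R,\qquad k(R)=\iint_{Q_2}\Big(u_R+\frac{|\nabla v_R|^2}{v_R}\Big).
$$

Note that $\iint_{Q_r}u_R=r^NE(rR)$. Constants $C$ below depend only on $N,b,\chi$.

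**Step 1: the signal at large scales.** For $s<t$,

$$
e^{(t-s)\Delta}v(s)=v(t)+\int_s^te^{(t-\sigma)\Delta}(uv)(\sigma)\,d\sigma .
$$

As $s\downarrow-\infty$, this increases to an ancient caloric function between $v$ and $1$. Bounded ancient caloric functions are constant, so the limit is $1$. With space-time convolution,

$$
1-v=G*(uv). \tag{4.2}
$$

Evaluating the limit at $(0,-1)$ also shows that the average of $1-v(\cdot,s)$ over $B_{K\sqrt{|s|}}(0)$ tends to zero, for each $K$. Hence $v_R\to1$ in $L^1(Q_r)$ as $R\to\infty$, for each $r$.

The nonnegative functions $u_Rv_R=(\partial_t-\Delta)(1-v_R)$ therefore tend to zero in distributions, and so in $L^1_{\rm loc}(\{t<0\})$. Consequently,

$$
u_R\to0\quad\text{in measure on }Q_1. \tag{4.3}
$$

**Step 2: local estimates.** Fix $R$, drop it from the notation, and write $k=k(R)$. We use the identity

$$(\partial_t-\Delta)\Phi(v)+\Phi''(v)|\nabla v|^2=-uv\,\Phi'(v).$$

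First take $\Phi=v^2$. Then take $\Phi=(v\log(2v)-v+\frac12)\mathbf 1_{\{v<1/2\}}$, for which $0\le\Phi\le\frac12$ and $v|\Phi'|\le1$. Integration against a cutoff gives, respectively,

$$
\iint_{Q_2}|\nabla v|^2\le C,\qquad
k\le2\iint_{Q_2}|\nabla v|^2+C\iint_{Q_3}u+C\big|Q_3\cap\{v<\tfrac12\}\big|. \tag{4.4}
$$

We claim that

$$
\iint_{Q_1}u^2\le Ck\ \ \text{in case (B)},\qquad
\|u\|_{L^q(Q_1)}+\iint_{Q_1}u|\nabla v|^2\le Ck\ \ \text{in case (C)}. \tag{4.5}
$$

Let $0\le\zeta\le1$ be smooth, equal to $1$ on $Q_1$, and zero near the parabolic boundary of $Q_2$. The remaining integrals in this step are over $Q_2$.

In case (B), testing the first equation with $\zeta^2$ gives

$$b\iint u^2\zeta^2\le C\iint u+C\iint u\zeta|\nabla v|.$$

Young's inequality proves the claim.

In case (C), put $U=u/k$ and

$$H=U\log U-U+1+\frac{\chi|\nabla v|^2}{2kv}\ge0 .$$

Direct computation gives

$$
(\partial_t-\Delta)(U\log U-U+1)=-\frac{|\nabla U|^2}{U}+\chi\nabla U\cdot\nabla v-\chi\nabla\cdot(U\log U\,\nabla v),
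$$

$$
(\partial_t-\Delta)\frac{|\nabla v|^2}{2v}=-v|D^2\log v|^2-\nabla u\cdot\nabla v-\frac{u|\nabla v|^2}{2v}.
$$

The mixed terms cancel, so

$$
(\partial_t-\Delta)H+\frac{|\nabla U|^2}{U}+\frac{\chi U|\nabla v|^2}{2v}\le-\chi\nabla\cdot(U\log U\,\nabla v).
$$

Multiply by $\zeta^4$ and integrate. Since $v\le1$, the right side contributes at most

$$\frac\chi4\iint \frac{U|\nabla v|^2}{v}\zeta^4+CX,\qquad X:=1+\iint U(\log U)^2\zeta^2<\infty .$$

The cutoff terms are at most $C\iint H\zeta^2\le CX$, by the definition of $k$. Since $U\le H+2$ and $\iint U\le1$, we obtain

$$
\sup_t\int U\zeta^4+\iint|\nabla(\sqrt U\zeta^2)|^2+\iint U|\nabla v|^2\zeta^4\le CX .
$$

By (2.3), $\|U\zeta^4\|_{q}\le CX$. On the other hand, $U(\log U)^2\le C(1+U^{\frac32-\frac1{2q}})$. Hölder's inequality gives

$$
X\le C+C\iint(U\zeta^4)^{\frac12}U^{1-\frac1{2q}}\le C+C\|U\zeta^4\|_q^{1/2}\le C+CX^{1/2}.
$$

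Thus $X\le C$, which proves (4.5).

**Step 3: $E(R)\to0$ as $R\to\infty$.** By (4.4) and (4.5),

$$\|u_R\|_{L^p(Q_1)}\le C(1+E(4R)).$$

For any $\sigma>0$ we also have

$$E(R)\le\sigma|Q_1|+|Q_1\cap\{u_R>\sigma\}|^{1-1/p}\,\|u_R\|_{L^p(Q_1)}.$$

Fix $\eta\in(0,\frac1{32})$. By (4.3), $E(R)\le\eta(1+E(4R))$ for all large $R$. Iterating gives $E(R)\le2\eta+\eta^nE(4^nR)$. Since $E(r)\le|Q_1|r^2\sup u$, the last term tends to zero as $n\to\infty$. This proves the claim.

**Step 4: the flux is superlinearly small.** Let

$$\mathcal E=\sup_{r\ge R_0}E(r)>0,$$

with $R_0$ so large that $\mathcal E\le1$. Fix $R\ge R_0$ and again drop the subscript. Then $\iint_{Q_r}u\le r^N\mathcal E$ for all $r\ge1$.

By (4.2), $1-v=w_1+w_2$, where

$$w_1=G*(uv\mathbf 1_{Q_4}),\qquad w_2=G*(uv\mathbf 1_{Q_4^c}),\qquad 0\le w_1,w_2\le1.$$

Since $G\in L^p(\mathbb R^N\times(0,16))$, Young's convolution inequality and the energy identity give

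$$
\|w_1\|_{L^p(Q_4)}\le C\mathcal E,\qquad \iint_{Q_4}|\nabla w_1|^2\le\iint_{Q_4}uw_1\le C\mathcal E. \tag{4.6}
$$

Summing over dyadic shells gives

$$|\nabla w_2|\le C\sum_{j\ge2}2^{-j(N+1)}\,2^{jN}\mathcal E\le C\mathcal E\quad\text{on }Q_3.$$

Moreover, $w_2$ is caloric in $Q_4$. By Step 1, if $R_0$ is large,

$$\sup_{Q_3}w_2\le C\|1-v\|_{L^1(Q_4)}\le\tfrac14.$$

Hence $|Q_3\cap\{v<\frac12\}|\le|Q_3\cap\{w_1>\frac14\}|\le C\mathcal E$. Now (4.4) gives

$$k(R)\le C\mathcal E\qquad\text{for every }R\ge R_0.$$

In case (B), (4.5) at scale $4R$ gives $\iint_{Q_4}u^2\le C\mathcal E$. Also $\iint_{Q_4}w_1^2\le\iint_{Q_4}w_1^p\le C\mathcal E^p$. Applying Cauchy–Schwarz in (4.6), we get

$$\iint_{Q_1}|\nabla v|^2\le C\mathcal E^{(1+p)/2},\qquad\text{hence}\qquad\iint_{Q_1}u|\nabla v|\le C\mathcal E^{(3+p)/4}.$$

In case (C), write

$$u|\nabla v|=(u|\nabla v|^2)^{1-\frac p2}\,(u^p)^{\frac12}\,(|\nabla v|^2)^{\frac{p-1}2}.$$

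Hölder's inequality and (4.5) give $\iint_{Q_1}u|\nabla v|\le C\mathcal E^{(1+p)/2}$.

In both cases, therefore,

$$
\iint_{Q_1}u|W|\le C\mathcal E^{1+\frac1{4N}}. \tag{4.7}
$$

**Step 5: conclusion.** Let $y=-\nabla\cdot G*(uW\mathbf 1_{Q_1})$. By (4.7), $\|y\|_{L^1(Q_1)}\le C\mathcal E^{1+1/(4N)}$. The function $u-y$ is subcaloric in $Q_1$, so

$$\sup_{Q_{1/2}}(u-y)\le C\|u-y\|_{L^1(Q_1)}\le C\mathcal E .$$

Integrating over $Q_\lambda$, with $\lambda\le\frac12$, gives

$$
E(\lambda R)\le C\lambda^2\mathcal E+C\lambda^{-N}\mathcal E^{1+\frac1{4N}}\qquad(R\ge R_0).
$$

Every $r\ge R_0$ has the form $\lambda R$ with $R\ge R_0$. Taking the supremum yields

$$1\le C\lambda^2+C\lambda^{-N}\mathcal E^{\frac1{4N}}.$$

Choose $\lambda$ small and then $R_0$ large. By Step 3, this is a contradiction. ∎

## 5. The a priori bound in cases (B) and (C)

By (2.2), it suffices to bound $u$. Suppose there are regular solutions $(u_n,v_n)$ on $[0,T_n]$, with uniformly bounded data, such that $M_n=\sup u_n\to\infty$. In case (B) the sensitivity may depend on $n$.

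Choose $(x_n,t_n)$ with $u_n(x_n,t_n)\ge M_n/2$, and set

$$
(U_n,V_n)(x,t)=\Big(\frac{u_n}{M_n},\,v_n\Big)\Big(x_n+\frac{x}{\sqrt{M_n}},\ t_n+\frac{t}{M_n}\Big).
$$

These functions are defined on $\Omega_n\times[-\tau_n,0]$, where $\Omega_n=\sqrt{M_n}(\Omega-x_n)$ and $\tau_n=M_nt_n$. They satisfy (4.1) with the extra source $aU_n/M_n$ and a drift $W_n$. By (2.2),

$$0\le U_n\le1,\qquad U_n(0,0)\ge\tfrac12,\qquad V_n\le C,\qquad |W_n|\le\chi|\nabla V_n|\le C .$$

In case (B), $f(u)+u$ is bounded above, and we apply Duhamel's formula for $\Delta-1$ in the original variables. In case (C) we apply it for $\Delta$. After rescaling, both give

$$
U_n(x,t)\le\frac C{M_n}+\chi\int_{-\tau_n}^t\int_{\Omega_n}|\nabla_yG_n(x,y,t-s)|\;U_n|\nabla V_n|\,dy\,ds, \tag{5.1}
$$

where $G_n$ is the heat kernel of $\Omega_n$. By (2.1) and the singular Gronwall inequality, $\frac12\le CM_n^{-1}e^{C\tau_n}$. Thus $\tau_n\to\infty$. Also, (5.1) excludes $V_n\equiv0$ for large $n$, so $V_n>0$ after the initial time.

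Let $Q_R^n=Q_R\cap(\Omega_n\times(-\tau_n,0))$. Test the signal equation with $V_n^{1/2}\zeta^2$, where $\zeta$ is a spatial cutoff at scale $R$. This gives

$$
\iint_{Q_R^n}\big(V_n^{-1/2}|\nabla V_n|^2+U_nV_n^{3/2}\big)\le CR^N .
$$

Since $U_n\le1$,

$$U_n|\nabla V_n|\le\big(V_n^{-1/2}|\nabla V_n|^2\big)^{1/2}\big(U_nV_n^{3/2}\big)^{1/6}.$$

Hölder's inequality therefore gives $\iint_{Q^n_R}U_n|\nabla V_n|\le CR^{N+2/3}$.

Evaluate (5.1) at $(0,0)$. Its kernel is at most $C(|y|+\sqrt{|s|})^{-N-1}$. By dyadic summation, the region outside $Q_R$ contributes at most $CR^{-1/3}$. The region $Q_{1/R}$ contributes at most $C/R$. Hence, for some fixed large $R$,

$$
\liminf_{n\to\infty}\iint_{Q^n_R}U_n|\nabla V_n|>0. \tag{5.2}
$$

Along a subsequence, $\Omega_n$ converges to $\mathbb R^N$ or to a half-space. By interior parabolic estimates, we may assume that $U_n,V_n,\nabla V_n$ converge locally uniformly in the interior to $u,v,\nabla v$. We may also assume that $W_n$ converges weakly-star to some $W$. Then $|W|\le\chi|\nabla v|$, and $W=\chi\nabla v$ in case (C).

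Testing with $U_n\zeta^2$ bounds $\nabla U_n$ in $L^2(Q_r^n)$ for each $r$. So the weak formulations, including the boundary conditions, pass to the limit. In the half-space case, extend $u,v$ by even reflection and reflect the vector field $W$ accordingly.

The limit satisfies the hypotheses of Proposition 7, so $u|\nabla v|\equiv0$. By dominated convergence, this contradicts (5.2). Theorem 1(i) is proved. ∎

## 6. Existence: proof of Theorem 1(ii)

First suppose that $D(0)>0$ and $u_0$ is Lipschitz. If $\Omega=\mathbb R^N$, suppose also that $u_0,v_0,S$ are periodic in $x$, and work with periodic functions. Fix $T$.

Given $z\in C(\overline\Omega\times[0,T])$, put $\hat z=\min\{z_+,C_*+1\}$. Solve successively the linear no-flux problems

$$
v_t=\Delta v-\hat zv,\qquad u_t=\nabla\cdot\big(D(\hat z)\nabla u-\hat zS(x,t,\hat z,v)\nabla v\big)+f(\hat z),
$$

with data $v_0,u_0$. By (2.2) and the De Giorgi–Nash estimates [8, 10], $u$ is bounded in a Hölder norm independently of $z$. This compactness and uniqueness for the linear problems make $z\mapsto u$ continuous. Schauder's theorem gives a fixed point.

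Testing with the negative part of $u$ shows that $u\ge0$. As long as $u\le C_*+1$, the fixed point is a regular solution of (1.1), so part (i) gives $u\le C_*$. By continuity, the truncation is never active.

In the general case, take $T_n\to\infty$, positive $\varepsilon_n\to\varepsilon$, and Lipschitz data $0\le u_{0n}\le\|u_0\|_\infty$ converging to $u_0$ in $L^1_{\rm loc}$. On $\mathbb R^N$, restrict the data and the entries of $S$ to $[-n,n]^N$ and extend them periodically by even reflections. This does not increase the norms, and it preserves case (C). The resulting solutions satisfy the bounds of part (i) uniformly.

Let $\Pi_n(s)=(s+\varepsilon_n)^m$. Testing with $\Pi_n(u_n)\zeta^2$ bounds $\nabla\Pi_n(u_n)$ in $L^2$ on bounded sets. Hence $\partial_tu_n$ is locally bounded in $L^2H^{-1}$. Since

$$|\Pi_n(s)-\Pi_n(s')|\ge|s-s'|^m,$$

the spatial translates of $u_n$ are equicontinuous in $L^2_{\rm loc}$. Spatial mollifications therefore approximate $u_n$ uniformly in $n$, and each mollified sequence is precompact by the time derivative bound.

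So a subsequence of $u_n$ converges almost everywhere. By interior estimates, we may assume the same for $v_n$ and $\nabla v_n$. The limit is a global weak solution with the stated bounds.

If $D(0)>0$ and $S$ is a scalar constant, the usual Hölder and Schauder bootstrap [8, 10] makes the solution classical for $t>0$. If also $m=1$, uniqueness follows from Duhamel's formula and the singular Gronwall inequality, applied to $\|u_1-u_2\|_\infty+\|v_1-v_2\|_{W^{1,\infty}}$. ∎

## 7. Blow-up for $m<1$: proof of Theorem 2

We prescribe $v$, read off $u$ from the second equation, and read off $S$ from the first. Let $r=|x|$, $T\le1$, and

$$
\gamma=\frac{2(1-m)}{2-m}\in(0,1),\qquad \ell(t)=(T-t)^{\frac1{2-\gamma}} .
$$

Let $\sigma$ be a smooth convex regularization of $\max\{s,\frac12\}$, equal to $\frac12$ near $0$ and to $s$ for $s\ge1$. Set

$$
\rho=\ell\,\sigma(r/\ell),\qquad \psi=\ell^\gamma+\gamma\int_\ell^rs\,\rho(s,t)^{\gamma-2}ds,\qquad \omega=\frac{\rho^{\gamma-2}}{(1+\rho^\gamma)^2}.
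$$

Then $\rho\asymp\max\{r,\ell\}$, and $\psi=\ell^\gamma\Psi(x/\ell)$ for a fixed smooth $\Psi\ge0$. For $r\ge\ell$ we have $\psi=r^\gamma$. Since $0\le r\rho_r\le\rho$, we also have $\Delta\psi\ge\gamma(N-2)\rho^{\gamma-2}$. Define

$$
\phi=2-\frac1{1+\psi},\qquad h=\frac{\Delta\phi-\phi_t}{\phi}=\frac{1}{\phi(1+\psi)^2}\Big(\Delta\psi-\psi_t-\frac{2\psi_r^2}{1+\psi}\Big).
$$

For $r\ge\ell$ these functions are explicit and independent of time. For $r\le\ell$, each space derivative costs a factor $C/\ell$, and each time derivative costs $C\ell^{\gamma-2}$. Using radial symmetry at the origin, we obtain, with constants independent of $T$,

$$
\phi_r\asymp r\omega,\qquad |h|\le C\omega,\qquad |h_r|\le Cr\rho^{-2}\omega,\qquad |h_t|\le C\omega^2 . \tag{7.1}
$$

For small $\rho$, the last two terms in the bracket are $O(\rho^{2\gamma-2})$, so $h\ge c\omega$ there. We can therefore choose $k_0>0$ with $k_0+h\asymp1+\omega$.

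Solve $k'=f(k)$ with $k(0)=2k_0$, and take $T$ so small that $k_0\le k\le3k_0$ on $[0,T]$. For $L>0$, put

$$
u=k+h\asymp1+\omega,\qquad v=L\,\phi\,\exp\Big(-\int_0^tk\Big).
$$

Then $v_t=\Delta v-uv$ and $u(0,t)\ge c/(T-t)$. The functions $u,v,\nabla v$ are bounded on $\mathbb R^N\times[0,T']$ for $T'<T$. The first equation of (1.1) holds with $S=J/(uv_r)$, where

$$
J=D(u)u_r-r^{1-N}\int_0^r\big(u_t-f(u)\big)s^{N-1}ds .
$$

It remains to bound $S$. Since $(2-\gamma)(2-m)=2$, we have $u^{m-2}\le C\rho^2$. By (7.1), it follows that $D(u)|u_r|\le Cur\omega$.

Next,

$$|u_t-f(u)|=|h_t+f(k)-f(k+h)|\le C\omega(1+\omega).$$

The function $\omega(1+\omega)$ is comparable to $\rho^{2\gamma-4}$ for $\rho\le1$ and to $\rho^{-\gamma-2}$ for $\rho\ge1$. Both exponents exceed $-N$, because $N\ge4$. Hence the integral term in $J$ is at most $Cr\omega(1+\omega)$ in absolute value.

Altogether $|J|\le Cur\omega$, and so $|S|\le C/L$. Taking $L\ge C/\chi$ completes the proof. ∎
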